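\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{{\bf 1}}

\title{{\bf Aleksandrov-Bakelman-Pucci maximum principle for $L^p$-viscosity
solutions of uniformly parabolic equations with unbounded terms: The supercritical case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to endpoints, when the parabolic Aleksandrov-Bakelman-Pucci maximum principle holds for $L^p$-viscosity solutions with a drift coefficient in $L^q$ and a right hand side in $L^r$, where $n+1\le p<q<n+2$. It holds in its classical form if $r>2p/(q-n)$. If $r<2p/(q-n)$, there are equations for which every continuous function is a subsolution. The approach is based on an induction on scales which makes supersolutions independent of the space variable where the drift concentrates.
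\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we find out how integrable the data must be for the Aleksandrov-Bakelman-Pucci (ABP) maximum principle to hold for $L^p$-viscosity solutions of fully nonlinear uniformly parabolic equations. It suffices to study subsolutions of the extremal equation
\begin{equation}\label{eq:1}
u_t+\cP^-(D^2u)-\gamma(x,t)|Du|=f(x,t)\quad\mbox{in }Q=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $0\le\gamma\in L^q(Q)$ and $f\in L^r(Q)$. The Pucci operators with ellipticity constants $0<\lambda\le\Lambda$ are
\[
\cP^-(X)=\min\{-{\rm Tr}(AX):\lambda I\le A\le\Lambda I\},\qquad \cP^+(X)=-\cP^-(-X).
\]

For strong subsolutions the parabolic ABP maximum principle is due to Krylov \cite{Kr76} and Tso \cite{Tso}. Nazarov and Ural'tseva \cite{NU} and Krylov \cite{Kr86} extended it to $\gamma,f\in L^{n+1}(Q)$. It states that
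\begin{equation}\label{eq:ABP}
\max_{\overline Q}u\le\max_{\partial_pQ}u+C\Big({\rm diam}(\Omega)^{\frac n{n+1}}+\|\gamma\|^n_{L^{n+1}(\Gamma^+(u))}\Big)\|f^+\|_{L^{n+1}(\Gamma^+(u))},
\end{equation}
where $\partial_pQ$ is the parabolic boundary and $\Gamma^+(u)$ is the upper contact set.

For viscosity solutions the parabolic estimate appears in \cite{Wang}. For $L^p$-viscosity solutions, introduced in \cite{CCKS}, it was proved in \cite{CFKS,CKS} when $\gamma$ is bounded. Koike and \'Swi\k{e}ch \cite{KS07} obtained a version without the contact set for $q>n+2$, and the weak Harnack inequality of \cite{KST} has the same restriction. In the elliptic case the exponent $n$ of the classical theorem has been reached. The paper \cite{KS22} treats $\gamma\in L^n$ for $L^p$-viscosity solutions with $p<n$, and \'Swi\k{e}ch \cite{Sw} treats $p=n$ when $\gamma(\ln(1+\gamma))^{(n-1)/n}\in L^n$. In that setting $n$ is also the exponent dictated by scaling. In the parabolic setting the classical theorem needs $q=n+1$, whereas scaling dictates $q=n+2$. We are not aware of a result for $L^p$-viscosity solutions and general $\gamma\in L^q$ in the supercritical range $n+1\le q<n+2$. (The Morrey conditions used for instance in \cite{Kr26} allow lower integrability, but they impose a scale invariant bound.)

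We show that in this range the answer depends on the integrability of $f$. Let $n+1\le p<q<n+2$.
\begin{itemize}
\item If $r>\frac{2p}{q-n}$, then \eqref{eq:ABP} holds for all $L^p$-viscosity subsolutions of \eqref{eq:1}, with $C=C(n,\lambda,\Lambda)$ (Theorem \ref{th:ABP}).
\item If $r<\frac{2p}{q-n}$, then there are $\gamma,f$ with arbitrarily small norms for which \emph{every} continuous function is an $L^p$-viscosity subsolution of \eqref{eq:1} (Theorem \ref{th:fail}).
\end{itemize}
Consider $p=n+1$, the exponent of the classical theorem. If $f$ is bounded, or just $f\in L^{2n+2}(Q)$, then every $q>n+1$ is admissible. If $f$ is only known to be in $L^{n+1}(Q)$, then the maximum principle holds if and only if $q\ge n+2$ (Corollary \ref{cor:end}). So the direct parabolic counterpart of the critical problem of \cite{Sw} has a negative answer, and no logarithmic strengthening of the hypothesis on $\gamma$ can change it. We do not settle the borderline case $r=2p/(q-n)$ for $q<n+2$. Our positive result also leaves out $p=q$, and in particular $q=n+1$ with bounded $f$.

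The proofs in \cite{KS07,KS22,Sw} obtain test functions by solving extremal equations, with $\gamma|Du|$ treated as a perturbation. For $q<n+2$ this term becomes larger at small scales, so we do not solve the equation. We build supersolutions, and make them independent of $x$ on the cubes where $\gamma$ concentrates. At scale $\rho$ there are $O(\rho^{q-n-2})$ such cubes. Flattening a Lipschitz function on one of them can be paid for by raising it by $O(\rho)$. The total price $O(\rho^{q-n-1})$ is small exactly when $q>n+1$, and this drives an induction on scales. A second iteration, from small scales to large ones, handles unbounded $f$ and produces the exponent $2p/(q-n)$. The counterexample is a branching network along which the drift carries many distant points to a small source and back.

Several tools are borrowed. The count of the concentration cubes is as in \cite{CKN}. Local supersolutions are patched by Richberg's method \cite{Rich}, in the form of \cite[Chapter I, \S5]{Dem}. The contact set is handled by covering it with small cubes, as in \cite{CS}. The last approximation step in the proof of Theorem \ref{th:ABP} follows \cite{KS22,Sw}. Dyadic networks like the one in Section \ref{sec:fail} are familiar from branched transport \cite{Xia}.

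Finally, the optimal integrability of $f$ for strong solutions is a different question; see \cite{CTW,DL} for recent work. An application of the elliptic theory with unbounded drift to stochastic control is given in \cite{CPP}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $z=(x,t)$ and $a\wedge b=\min(a,b)$. The symbol $D$ refers to derivatives in $x$, and inequalities between measurable functions hold a.e. The functions $\gamma$ and $f$ are extended by zero outside $Q$. We set
\[
\cL_\gamma\varphi=\varphi_t+\cP^-(D^2\varphi)-\gamma|D\varphi| .
\]
This operator is positively homogeneous, decreasing in $\gamma$ and superadditive, that is, $\cL_\gamma(\varphi+\psi)\ge\cL_\gamma\varphi+\cL_\gamma\psi$. The upper contact set of $u\in C(\overline Q)$ is
\[
\Gamma^+(u)=\{(x,t)\in\Omega\times(0,T]:\ \exists\,\xi\in\R^n\ \ u(y,\tau)\le u(x,t)+\xi\cdot(y-x)\ \mbox{ for }y\in\Omega,\ 0\le\tau\le t\}.
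\]
The slopes satisfy $|\xi|\le{\rm osc}\,u/{\rm dist}(x,\partial\Omega)$, so this set is closed in $\Omega\times(0,T]$.

Let $Q_\rho(z_0)=z_0+(-\rho,\rho)^n\times(-\rho^2,\rho^2)$ and $Q_\rho=Q_\rho(0)$. The \emph{cells} of scale $\rho$ are the translates of $[0,\rho)^n\times[0,\rho^2)$ by vectors in $\rho\mathbb Z^n\times\rho^2\mathbb Z$. We denote them by $P_j$ and their centers by $z_j=(x_j,t_j)$. A \emph{layer} is the union of all cells with a given time interval. For fixed $A$ the cubes $Q_{A\rho}(z_j)$ overlap at most $C(n,A)$ times.

Unless stated otherwise, $n+1\le p<q<n+2$, and $C$ denotes constants depending only on $n,\lambda,\Lambda,p,q$. We put
\[
\alpha=n+2-q\in(0,1),\qquad s=n+3,\qquad [v]_{p,U}=\big\||v_t|+|D^2v|\big\|_{L^p(U)},
\]
and we omit $U$ when it is clear. We will use the quantities
\[
\|v\|_{\rho,z}=\|Dv\|_{L^\infty(Q_{2\rho}(z))}+\rho^{1-\frac{n+2}s}[v]_{s,Q_{2\rho}(z)},\qquad
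\mu_\rho(z)=\rho^{-\alpha}\int_{Q_{2\rho}(z)\cap\{\gamma>1/\rho\}}\gamma^q .
\]
The rescaling
\begin{equation}\label{eq:scale}
\tilde v(y,\tau)=\rho^{-1}v(x_0+\rho y,t_0+\rho^2\tau),\qquad \tilde\gamma(y,\tau)=\rho\,\gamma(x_0+\rho y,t_0+\rho^2\tau)
\end{equation}
turns $\|v\|_{\rho,z_0}$ and $\mu_\rho(z_0)$ into the same quantities with $\rho=1$, $z_0=0$. Moreover $\cL_{\tilde\gamma}\tilde v=\rho\,\cL_\gamma v$ and $[v]_p^p=\rho^{n+2-p}[\tilde v]_p^p$. Comparing $v$ with its spatial average gives
\begin{equation}\label{eq:osc}
{\rm osc}_{Q_{2\rho}(z)}\,v\le C\rho\|v\|_{\rho,z}.
\end{equation}
On a cube, the parabolic Sobolev space $W^{2,1}_p$ embeds in the continuous functions, and $\|Dv\|_{L^\infty}\le C\|v\|_{W^{2,1}_s}$. If $U$ is a cell or a cube of scale $\rho$, the Gagliardo-Nirenberg inequality on each time slice gives
\begin{equation}\label{eq:GN}
\int_U|Dv|^{2p}\le C\|v\|^p_{L^\infty(U)}\Big([v]^p_{p,U}+\rho^{n+2-2p}\|v\|^p_{L^\infty(U)}\Big).
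\end{equation}

The next result combines the solvability of extremal equations (\cite[Theorem 2.8]{CKS}, see also \cite{Wang}) with the classical estimate \eqref{eq:ABP}. One solves the equation with zero boundary values in a larger cylinder.

\begin{prop}\label{prop:solve}
Let $U$ be a cube, $b\in\{0,1\}$, and let $h\in L^{n+1}(\R^{n+1})$ vanish outside $U$. There is a function $v$ with $\cL_bv=h$ in $U$ such that
\[
\|v\|_{L^\infty(U)}\le C\|h\|_{L^{n+1}},\qquad \|v\|_{W^{2,1}_\sigma(U)}\le C_\sigma\|h\|_{L^\sigma}\quad\mbox{for }n+1\le\sigma<\infty .
\]
The constant $C$ depends only on $n,\lambda,\Lambda,U$, and $C_\sigma$ also on $\sigma$. The values of $v$ up to any time depend only on the values of $h$ up to that time.
\end{prop}

\begin{definition}[\cite{CCKS,CKS}]\label{def:visc}
We call $u\in C(Q)$ an $L^p$-viscosity subsolution of \eqref{eq:1} if
\[
{\rm ess}\liminf_{z\to z_0}\,(\cL_\gamma\varphi(z)-f(z))\le0
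\]
for every $\varphi\in W^{2,1}_{p,\rm loc}(Q)$ and every point $z_0\in Q$ of local maximum of $u-\varphi$. We call $u$ an $L^p$-viscosity supersolution of $u_t+\cP^+(D^2u)+\gamma|Du|=f$ if $-u$ is an $L^p$-viscosity subsolution of \eqref{eq:1} with $-f$ in place of $f$.
\end{definition}

\begin{lemma}\label{lem:comp}
Let $u\in C(\overline Q)$ be an $L^p$-viscosity subsolution of \eqref{eq:1} and let $U=\Omega'\times(t_1,t_2)\subset Q$ be open. If $\varphi\in W^{2,1}_{p,\rm loc}(U)\cap C(\overline U)$ and $\cL_\gamma\varphi\ge f$ in $U$, then $\max_{\overline U}(u-\varphi)=\max_{\partial_pU}(u-\varphi)$.
\end{lemma}

\begin{proof}
Otherwise $u-\varphi-\ep/(t_2-t)$ has a maximum in $U$ for small $\ep>0$. This contradicts Definition \ref{def:visc}, because $\cL_\gamma(\varphi+\ep/(t_2-t))-f\ge\ep/(t_2-t_1)^2$.
\end{proof}

We will patch supersolutions with a regularized minimum. Fix an even function $0\le\phi\in C_c^\infty(-1,1)$ with integral $1$. For $\eta_1,\dots,\eta_N>0$ let
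\[
\fm(y)=\int_{\R^N}\min\{0,y_1+\eta_1\tau_1,\dots,y_N+\eta_N\tau_N\}\prod_j\phi(\tau_j)\,d\tau .
\]
This function is smooth and concave. Its partial derivatives satisfy $\fm_j\ge0$ and $\sum\fm_j\le1$, with equality if $y_j<-\eta_j$ for some $j$. Where $y_j>\eta_j$, the variable $y_j$ can be deleted from the formula. We have $|\fm_{jj}|\le C/\eta_j$, and so $|\fm_{ij}|\le C(\eta_i\eta_j)^{-1/2}$ by concavity. If $w=\fm(w_1,\dots,w_N)$, then the matrix $\sum\fm_{ij}Dw_i\otimes Dw_j$ is nonpositive. The chain rule and superadditivity therefore give
\begin{align}
\cL_\gamma(\Psi+w)&\ge\Big(1-\sum_j\fm_j\Big)\cL_\gamma\Psi+\sum_j\fm_j\,\cL_\gamma(\Psi+w_j),\label{eq:min1}\\
|w_t|+|D^2w|&\le\sum_j\Big(|\partial_tw_j|+|D^2w_j|+CN\eta_j^{-1}|Dw_j|^2\Big).\label{eq:min2}
\end{align}

\section{Existence of supersolutions of Pucci extremal equations}\label{sec:super}

Fix a smooth function $\beta$ with $|\beta|\le4$ which equals $-4$ on $[-\frac12,\frac12]^{n+1}$ and $4$ outside a compact subset of $Q_1$. Put $C_*=\sup|\cL_1\beta|$ and $\delta=(2+2\|\beta\|_{1,0})^{-1}$. For constants $C_1$ and $\ep_0\in(0,1)$ such that
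\begin{equation}\label{eq:small}
C_1\ep_0^{\frac1{n+1}}\le\delta
\end{equation}
we define
\[
\omega(\mu)=C_1\mu^{\frac1{n+1}}+\delta\frac{\mu}{\ep_0}.
\]
Then $\omega\le2\delta\le1$ on $[0,\ep_0]$. The following theorem is the main step of the paper. It says that a supersolution for the truncated drift can be corrected to a supersolution for the full drift.

\begin{theorem}\label{th:local}
There exist $\ep_0,C_1,C_2$, depending only on $n,\lambda,\Lambda,p,q$ and satisfying \eqref{eq:small}, with the following property. Suppose that $\mu:=\mu_1(0)\le\ep_0$, $\|v\|_{1,0}\le1$, and
\[
\cL_{\gamma\wedge1}v\ge g,\qquad g\le1\qquad\mbox{in }Q_2 .
\]
Then there exists $w\in W^{2,1}_p(Q_1)$ such that
\[
\cL_\gamma(v+w)\ge g\ \mbox{ in }Q_1,\qquad\|w\|_{L^\infty(Q_1)}\le\omega(\mu),\qquad[w]_{p,Q_1}\le C_2\mu^{1/p}.
\]
\end{theorem}

The proof needs two lemmas. The first flattens a supersolution on prescribed cells.

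\begin{lemma}\label{lem:flat}
Let $\mathcal Z$ be a finite set of cells of scale $\rho$, let $\mathcal B\subset\mathcal Z$ consist of $N$ cells, and let $U$ be the union of the cubes $Q_{2\rho}(z_j)$, $j\in\mathcal Z$. Suppose that $\|V\|_{\rho,z_j}\le2$ for $j\in\mathcal Z$. Suppose also that $\cL_{\bar\gamma}V\ge G$ and $G\le2/\rho$ in $U$, where $\bar\gamma\ge0$. Then there is $\Psi\in W^{2,1}_s(U)$ such that:
\begin{enumerate}
\item[(a)] $\cL_{\bar\gamma}\Psi\ge G$ in $U$, and $D\Psi=0$ on the cells of $\mathcal B$;
\item[(b)] $|\Psi-V|\le CN\rho$ and $|\Psi_t|+|D^2\Psi|\le|V_t|+|D^2V|+CN/\rho$;
\item[(c)] for each $j\in\mathcal Z$ there is a smooth nondecreasing function $c_j(t)$ with $\|\Psi-c_j\|_{\rho,z_j}\le C_0$, where $C_0=C_0(n)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C^\infty_c(-1,1)$ with $\sum_{i\in\mathbb Z}\zeta(\cdot-i)=1$, and $0\le\bar\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $\zeta_{il}(y,t)=\zeta(y/\rho-i)\zeta(t/\rho^2-l)$ for $y\in\R$. Let $J$ be the set of pairs $(i,l)$ such that $\zeta_{il}(V(x,t),t)\ne0$ at some point of a cell of $\mathcal B$. By \eqref{eq:osc}, $J$ has at most $CN$ elements. For a constant $A$ to be chosen, define
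\[
\nu(t)=\sum_{(i,l)\in J}\bar\zeta(t/\rho^2-l),\qquad
\Theta(y,t)=y-\int_{-\infty}^y\sum_{(i,l)\in J}\zeta_{il}(y',t)\,dy'+\frac A\rho\int_{-\infty}^t\nu(\tau)\,d\tau .
\]
Then
\[
0\le1-\Theta_y\le\nu\wedge1,\qquad|\Theta_{yy}|\le\frac{C(\nu\wedge1)}\rho,\qquad|\Theta_{yt}|\le\frac C{\rho^2},\qquad\Big|\Theta_t-\frac{A\nu}\rho\Big|\le\frac{C\nu}\rho .
\]
Set $\Psi=\Theta(V,t)$. On the cells of $\mathcal B$ we have $\Theta_y(V,t)=0$, so $D\Psi=0$ there. Since $|DV|\le2$ and $G\le2/\rho$,
\[
\cL_{\bar\gamma}\Psi\ge\Theta_y\cL_{\bar\gamma}V+\Theta_t-4\Lambda|\Theta_{yy}|\ge G+(A-C)\frac\nu\rho .
\]
We fix $A$ so large that the last term is nonnegative and $\Theta_t\ge0$. This proves (a). Statement (b) follows from $\nu\le CN$ and $\int\nu\,dt\le CN\rho^2$.

For (c) we take $c_j(t)=\Theta(V(z_j),t)$. In $Q_{2\rho}(z_j)$ we have $|D\Psi|\le2$ and $|D^2\Psi|\le|D^2V|+C/\rho$. By \eqref{eq:osc},
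\[
|\partial_t(\Psi-c_j)|\le|V_t|+\sup|\Theta_{yt}|\,|V-V(z_j)|\le|V_t|+C/\rho.
\]
The constants in these bounds depend only on $n$.
\end{proof}

The second lemma patches local corrections. It is stated conditionally so that it can be used inside the induction. After Theorem \ref{th:local} has been proved, the condition is automatic.

\begin{lemma}\label{lem:glue}
Let $\cG$ be a finite set of cells of scale $\rho$ with $0<\mu_j:=\mu_\rho(z_j)\le\ep_0$. Assume that the assertion of Theorem \ref{th:local} holds, with constants satisfying \eqref{eq:small}, for the drifts obtained by the rescaling \eqref{eq:scale} about $z_j$, $j\in\cG$. Let $a>0$, and let $\Psi\in W^{2,1}_s(U)$, where the open set $U$ contains the cubes $Q_{2\rho}(z_j)$. Suppose that for each $j\in\cG$ there is a nondecreasing Lipschitz function $c_j(t)$ with $\|\Psi-c_j\|_{\rho,z_j}\le a$, and that
\[
\cL_{\gamma\wedge\rho^{-1}}\Psi\ge g+C_*a\,\omega(\mu_j)/\rho,\qquad g\le a/\rho\qquad\mbox{in }Q_{2\rho}(z_j).
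\]
Then there is $w\in W^{2,1}_p(\R^{n+1})$, vanishing outside $\bigcup_{\cG}Q_\rho(z_j)$, such that $\cL_\gamma(\Psi+w)\ge g$ on the cells of $\cG$ and on the set where $\cL_\gamma\Psi\ge g$. Moreover
\[
|w|\le Ca\rho\max_{\cG}\omega(\mu_j),\qquad[w]_p^p\le Ca^p\rho^{n+2-p}\sum_{\cG}\big(C_2^p\mu_j+\omega(\mu_j)^p\big),
\]
where $C$ does not depend on $\ep_0,C_1,C_2$.
\end{lemma}

\begin{proof}
By homogeneity we may take $a=1$. Let $\eta_j=\rho\,\omega(\mu_j)$ and $b_j=\eta_j\beta\big((x-x_j)/\rho,(t-t_j)/\rho^2\big)$. The function $v_j=\Psi-c_j+b_j$ satisfies $\|v_j\|_{\rho,z_j}\le2$. In $Q_{2\rho}(z_j)$ we have $\cL_{\gamma\wedge\rho^{-1}}v_j\ge g-c_j'$ and $g-c_j'\le1/\rho$. We apply Theorem \ref{th:local} to the rescaling of $v_j/2$ and obtain $w_j^*$ with
\[
\cL_\gamma(\Psi+b_j+w_j^*)\ge g\ \mbox{ in }Q_\rho(z_j),\qquad|w^*_j|\le2\eta_j,\qquad[w_j^*]_p^p\le2^pC_2^p\mu_j\rho^{n+2-p}.
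\]
The function $w_j=b_j+w_j^*$ satisfies $|w_j|\le6\eta_j$. Also $w_j\le-2\eta_j$ on $P_j$ and $w_j\ge2\eta_j$ near $\partial Q_\rho(z_j)$.

We define $w(z)=\fm((w_j(z)))$, using at each point only the indices with $z\in Q_\rho(z_j)$, and $w(z)=0$ if there are none. Near $\partial Q_\rho(z_j)$ the index $j$ can be deleted. So locally $w$ is given by a single formula with at most $C$ indices. On the cells of $\cG$ we have $\sum\fm_j=1$, and the differential inequality follows from \eqref{eq:min1}. The bound for $[w]_p$ follows from \eqref{eq:min2} and \eqref{eq:GN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
We will choose $C_1$, an integer $K\ge2$, $\ep_0$ and $C_2$, in this order. The constants $C$ below depend on none of them. We first prove the theorem for $\gamma\le K^m$ by induction on $m$. For $m=0$ we take $w=0$.

Let $\gamma\le K^{m+1}$, put $\rho=1/K$, and consider the cells of scale $\rho$ which cover $Q_1$. The cubes $Q_{2\rho}(z_j)$ lie in $Q_2$. The rescaled drifts are bounded by $K^m$, so Lemma \ref{lem:glue} is available. With $\mu_j=\mu_\rho(z_j)$ we have
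\begin{equation}\label{eq:summu}
\sum_j\mu_j\le C\rho^{-\alpha}\mu .
\end{equation}
Let $\cG=\{j:0<\mu_j\le\ep_0\}$ and $\mathcal B=\{j:\mu_j>\ep_0\}$. The number of cells in $\mathcal B$ is $N\le C\rho^{-\alpha}\mu/\ep_0$.

{\bf Step 1.} The part of the drift between $1$ and $K$.

Define
\[
h_1=\frac{C_*C_0C_1}\rho\sum_{\cG}\mu_j^{\frac1{n+1}}\one_{Q_{2\rho}(z_j)},\qquad h=2(\gamma\wedge K-\gamma\wedge1)\one_{Q_2}+h_1,
\]
and let $v_1$ be the solution of $\cL_1v_1=h$ in $Q_2$ from Proposition \ref{prop:solve}. Since $\gamma^{n+1}\le\gamma^q$ where $\gamma>1$, \eqref{eq:summu} gives
\[
\|h\|_{L^{n+1}}^{n+1}\le C\mu+CC_1^{n+1}\rho^{1-\alpha}\mu,\qquad\|h\|_{L^p}^p+\|h\|^s_{L^s}\le C(K,C_1)\mu .
\]
We take $\ep_0$ so small, depending on $K$ and $C_1$, that \eqref{eq:small} holds, $h_1\le1/\rho$ and $\|v_1\|_{1,0}\le1$. Then $V=v+v_1$ satisfies $\|V\|_{\rho,z_j}\le\|V\|_{1,0}\le2$, and
\[
\cL_{\gamma\wedge K}V\ge\cL_{\gamma\wedge1}v+\cL_1v_1-2(\gamma\wedge K-\gamma\wedge1)\ge g+h_1.
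\]

{\bf Step 2.} Flattening and patching.

Let $\Psi$ be given by Lemma \ref{lem:flat} with $\bar\gamma=\gamma\wedge K$ and $G=g+h_1$. Let
\[
\theta(t)=\frac{C_*C_0\delta}{\ep_0\rho}\sum_{\cG}\mu_j\int_{-\infty}^t\one_{\{|\tau-t_j|<4\rho^2\}}\,d\tau .
\]
Then $\cL_{\gamma\wedge K}(\Psi+\theta)\ge g+C_*C_0\,\omega(\mu_j)/\rho$ in $Q_{2\rho}(z_j)$ for $j\in\cG$. On every cell outside $\cG$ either $D\Psi=0$ or $\gamma\le K$, and hence $\cL_\gamma(\Psi+\theta)\ge g$ there. We apply Lemma \ref{lem:glue} to $\Psi+\theta$, with $a=C_0$ and the functions $c_j+\theta$. It gives $w_0$ with $\cL_\gamma(\Psi+\theta+w_0)\ge g$ in $Q_1$. We set
\[
w=v_1+(\Psi-V)+\theta+w_0 .
\]

{\bf Step 3.} The estimates.

By \eqref{eq:summu} we have $|\Psi-V|+\theta\le C\rho^{1-\alpha}\mu/\ep_0$. Since $\omega(A\mu)\le A\,\omega(\mu)$ for $A\ge1$, we also have $|w_0|\le C\rho^{1-\alpha}\omega(\mu)$. Together with the bound for $\|h\|_{L^{n+1}}$ this yields
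\[
|w|\le C_3\mu^{\frac1{n+1}}+C\rho^{\frac{1-\alpha}{n+1}}\omega(\mu),
\]
where $C_3$ depends only on $n,\lambda,\Lambda,p,q$. We take $C_1=2C_3$. Since $\alpha<1$, we get $|w|\le\omega(\mu)$ when $K$ is large.

Next, $[v_1]_p+[\theta]_p\le C(K,\ep_0)\mu^{1/p}$. The same bound holds for $[\Psi-V]_p$. Indeed, this quantity vanishes if $N=0$, while if $N\ge1$ it is at most $C(K)$ and $\mu\ge\rho^\alpha\ep_0$. Since $p\ge n+1$, we have $\omega(\mu_j)^p\le C(\ep_0)\mu_j$ for $j\in\cG$. Lemma \ref{lem:glue} and \eqref{eq:summu} now give
\[
[w]_{p,Q_1}\le\Big(C(K,\ep_0)+CC_2\,\rho^{\frac{q-p}p}\Big)\mu^{1/p}.
\]
Since $p<q$, we can require of $K$ that $C\rho^{(q-p)/p}\le1/2$. The choice $C_2=2C(K,\ep_0)$ then closes the induction.

{\bf Step 4.} Unbounded $\gamma$.

The corrections obtained for the drifts $\gamma\wedge K^m$ are bounded in $W^{2,1}_p(Q_1)$. Let $w$ be the weak limit of a subsequence. For each $m$ the set of functions $w'$ with $\cL_{\gamma\wedge K^m}(v+w')\ge g$ is convex and closed. It contains all corrections with index at least $m$, so it contains $w$. We let $m\to\infty$. The two estimates pass to the weak limit.
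\end{proof}

From now on $\ep_0,C_1,C_2$ are fixed, and $C$ may depend on them.

\begin{corollary}\label{cor:local}
Let $\mu=\mu_1(0)\le\ep_0$ and $\|v\|_{1,0}\le a$. Suppose that $\cL_0v\ge0$ and $0\le f\le a$ in $Q_2$, and put $h=f+\|Dv\|_{L^\infty(Q_2)}(\gamma\wedge1)$. Then there is $w$ with $\cL_\gamma(v+w)\ge f$ in $Q_1$ and
\[
\|w\|_{L^\infty(Q_1)}\le C(n,\lambda,\Lambda)\|h\|_{L^{n+1}(Q_2)}+Ca\mu^{\frac1{n+1}},\qquad[w]_{p,Q_1}\le C\|h\|_{L^p(Q_2)}+Ca\mu^{1/p}.
\]
\end{corollary}

\begin{proof}
Solve $\cL_1v_1=h$ in $Q_2$ by Proposition \ref{prop:solve}. Then $\cL_{\gamma\wedge1}(v+v_1)\ge f$ and $\|v+v_1\|_{1,0}\le Ca$. Apply Theorem \ref{th:local} to $(v+v_1)/(Ca)$.
\end{proof}

\section{Supersolutions with unbounded right hand sides}\label{sec:unb}

Where $D\varphi=0$, the inequality $\cL_\gamma\varphi\ge f$ reduces to $\varphi_t\ge f$. This is why Section \ref{sec:super} requires $f$ to be bounded. We now estimate how the $W^{2,1}_p$ norm of a supersolution for $f=\one_F$ depends on $|F|$, and then sum over the level sets of $f$.

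Let $U$ be a cube, and let $\gamma\in L^q$ vanish outside $U$. Let $0<\ep_1\le\ep_0$. We call a cell $P_j$ of scale $R\le1$ \emph{regular} if
\[
\bar\mu_j:=R^{-\alpha}\int_{Q_{20R}(z_j)}\gamma^q\le\ep_1,
\]
and \emph{singular} otherwise. We have $\sum\bar\mu_j\le CR^{-\alpha}\|\gamma\|_{L^q}^q$. Hence the union of the singular cells has measure at most $CR^q\|\gamma\|_{L^q}^q/\ep_1$. A \emph{block} is either a regular cell or the nonempty union of the singular cells of one layer.

\begin{lemma}\label{lem:cut}
If $\ep_1$ is small enough, then to each block $S$ one can assign a finite union of cells $S^*\supset S$ with the following properties.
\begin{enumerate}
\item[(a)] The set $S^*$ lies within $C$ layers of $S$, and each point belongs to at most $C$ of the sets $S^*$. If $S=P_j$ is regular, then $S^*\subset Q_{10R}(z_j)$. If $S$ is singular, then each cell of $S^*$ is within $C$ cells of a singular cell.
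\item[(b)] Let $h\ge0$ vanish outside $S$. Let $\varphi\in W^{2,1}_p$ satisfy $|\varphi|\le H$ and $\cL_\gamma\varphi\ge h$ in the interior of $S^*$. Then there is $w\in W^{2,1}_p(\R^{n+1})$, vanishing outside $S^*$, with
\[
\cL_\gamma w\ge h-CHR^{-2}\one_{S^*},\qquad[w]_p^p\le C[\varphi]^p_{p,S^*}+C(HR^{-2})^p|S^*| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a smooth cutoff $0\le\chi\le1$, equal to $1$ on $S$, with $R|D\chi|+R^2(|D^2\chi|+|\chi_t|)\le C$. If $S=P_j$ is regular, we take it supported in $Q_R(z_j)$. If $S$ is singular, we take $\chi=\chi_0(x)\chi_1(t)$. Here $\chi_1$ is supported in the layer of $S$ and the two adjacent layers. The function $\chi_0$ equals $1$ on the projections of all singular cells in these three layers, and is supported within distance $R$ of these projections. In both cases $\mu_R(z_i)\le\ep_1$ for every cell $P_i$ on which $D\chi\not\equiv0$. Let $S^*$ be the union of all cells which meet $Q_R(z_i)$ for some cell $P_i$ meeting ${\rm supp}\,\chi$. Then (a) holds.

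We apply Lemma \ref{lem:glue} with $\Psi=\chi$, $a=C/R$, $c_i=0$ and $g=-CR^{-2}$. The family $\cG$ consists of the cells on which $D\chi\not\equiv0$ and $\mu_R(z_i)>0$. We obtain a function $b$, vanishing outside $S^*$, such that
\[
\cL_\gamma b\ge-CR^{-2}\one_{S^*},\qquad|b-\chi|\le C\omega(\ep_1)\le\tfrac1{10},\qquad[b]_p^p\le CR^{-2p}|S^*|,
\]
provided that $\ep_1$ is small. We may assume that $H>0$. Using $\fm$ with one variable and $\eta_1=H$, set
\[
w=6Hb+\fm(\varphi+3H-6Hb)\ \mbox{ in }S^*,\qquad w=0\ \mbox{ outside }S^* .
\]
Then $w=6Hb$ where $\chi=0$, and $w=\varphi+3H$ where $\chi=1$. Statement (b) follows from \eqref{eq:min1}, \eqref{eq:min2}, and \eqref{eq:GN} applied on each cell of $S^*$.
\end{proof}

\begin{prop}\label{prop:set}
Let $r_0=2p/(q-n)$ and $0<\eta<1$. For each measurable $F\subset U$ with $0<|F|\le1$ there is $w\in W^{2,1}_p(U)$ such that
\[
\cL_\gamma w\ge\one_F\ \mbox{ in }U,\qquad\|w\|_{W^{2,1}_p(U)}\le C(\gamma,U,\eta)\,|F|^{(1-\eta)/r_0}.
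\]
\end{prop}

\begin{proof}
In this proof $r=r_0$, so that $r\ge p$. Let $K$ be a large integer, and fix $\ep_1\le K^{-n-2}$ for which Lemma \ref{lem:cut} holds. The constants $C$ are independent of $K$ and $\ep_1$, while $C_K$ may depend on $K,\gamma,U$. Put $\kappa=1-\frac q{2p}>0$. For $g\ge0$ define
\[
\langle g\rangle=\sup_I|I|^{-\kappa}\int_I\sup_xg(x,t)\,dt,\qquad\cN_\rho(g)=\rho^{\frac qp-q}\|g\|_{L^1},
\]
where $I$ runs over all time intervals. If $g$ is constant on the cells of scale $\rho$, then
\begin{equation}\label{eq:sup}
\sup g\le\rho^{-q/p}\langle g\rangle,
\end{equation}
and in the definition of $\langle g\rangle$ it suffices to use intervals with $|I|\ge\rho^2$.

We describe one round of an iteration, at a scale $R\le1$. Let $\rho=R/K$. The input is a pair of bounded nonnegative functions $e,g$, where $g$ is constant on the cells of scale $\rho$. The output is a pair $\hat e,\hat g$ of nonnegative functions which are constant on the cells $P_j$ of scale $R$, together with a function $w$ such that
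\begin{equation}\label{eq:round}
\cL_\gamma w\ge e+g-\hat e-\hat g .
\end{equation}
The supports grow by at most $CR$ in a round, apart from cells near ${\rm supp}\,\gamma$. So all these functions will be supported in one bounded set. Put
\[
a_j=\sup_{P_j}e,\qquad\cE^r=R^{n+2}\sum_j\big((\bar\mu_j/\ep_1)\wedge1\big)a_j^r .
\]

{\bf Step 1.} The function $e$ on regular cells.

Let $P_j$ be regular. We apply Corollary \ref{cor:local} at scale $10R$, with $v=0$ and $f=e\one_{P_j}$. It gives $\varphi_j$ with $\cL_\gamma\varphi_j\ge e\one_{P_j}$ in $Q_{10R}(z_j)$ and
\[
|\varphi_j|\le H_j:=CR^2\Big(R^{-n-2}\int_{P_j}e^r+\bar\mu_ja_j^r\Big)^{1/r},\qquad[\varphi_j]_p^p\le C\int_{P_j}e^p+C\bar\mu_ja_j^pR^{n+2}.
\]
Here we used $r\ge n+1$ and $\bar\mu_j\le1$. Let $w_1$ be the sum of the functions obtained from the $\varphi_j$ by Lemma \ref{lem:cut}, and let $\hat e=CR^{-2}\sum H_j\one_{P_j^*}$ be the sum of the error terms. Bounded overlap gives
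\begin{equation}\label{eq:r1}
\|\hat e\|_{L^r}\le C\|e\|_{L^r}+C\ep_1^{1/r}\cE .
\end{equation}
By H\"older's inequality and $R^{n+2}\sum\bar\mu_j\le C_K$ we also have $[w_1]_p\le C_K(\|e\|_{L^r}+\cE)$.

{\bf Step 2.} The function $e$ on singular cells.

On the singular cells $e\le\hat g_1$, where $\hat g_1$ is the sum of $a_j\one_{P_j}$ over the singular cells. Let $|I|\ge R^2$. The number $N$ of layers which meet $\R^n\times I$ and contain a singular cell is at most $C_K\min(|I|R^{-2},R^{-\alpha})$. Since $1-\frac1r=\kappa+\frac n{2p}$, H\"older's inequality gives
\[
\int_I\sup_x\hat g_1\,dt\le R^{2-\frac{n+2}r}N^{1-\frac1r}\cE\le C_KR^{2-\frac{n+2}r}\big(|I|R^{-2}\big)^\kappa R^{-\frac{\alpha n}{2p}}\cE=C_K|I|^\kappa\cE .
\]
The powers of $R$ cancel because $2q=(n+2)(q-n)+\alpha n$. So $\langle\hat g_1\rangle\le C_K\cE$. The function $\hat g_1$ vanishes outside a set of measure $C_KR^q$, and \eqref{eq:sup} gives $\cN_R(\hat g_1)\le C_K\cE$.

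{\bf Step 3.} The function $g$.

For each block $S$ let
\[
\varphi_S(t)=\int_{-\infty}^t\sup_x\,(g\one_S)(x,\tau)\,d\tau,\qquad H_S=\sup\varphi_S\le R^{2\kappa}\langle g\rangle .
\]
Clearly $\cL_\gamma\varphi_S\ge g\one_S$. Let $w_2$ be the sum of the functions given by Lemma \ref{lem:cut}, and let $\hat g_2=CR^{-2}\sum H_S\one_{S^*}$. By Lemma \ref{lem:cut}(a),
\[
\hat g_2(x,t)\le CR^{-2}\int_{|\tau-t|\le CR^2}\sup_yg(y,\tau)\,d\tau,
\]
and so $\langle\hat g_2\rangle\le C\langle g\rangle$. For a regular block, $H_S\le\rho^{-n}\int_Sg$. The sets $S^*$ of the singular blocks have total measure at most $C_KR^q$. Therefore
\[
\|\hat g_2\|_{L^1}\le CK^n\|g\|_{L^1}+C_KR^{q-\frac qp}\langle g\rangle .
\]
Since $n+\frac qp-q\le0$, this implies $\cN_R(\hat g_2)\le C\cN_\rho(g)+C_K\langle g\rangle$. Finally, $\varphi_S'$ and $H_SR^{-2}$ are both at most $\sup g$, and $[\varphi_S]^p_{p,S^*}\le(\sup g)^{p-1}H_SR^{-2}|S^*|$. By \eqref{eq:sup},
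\[
[w_2]_p^p\le C(\sup g)^{p-1}\|\hat g_2\|_{L^1}\le C_K\langle g\rangle^{p-1}\cN_R(\hat g_2).
\]

With $w=w_1+w_2$ and $\hat g=\hat g_1+\hat g_2$ we have obtained \eqref{eq:round}, \eqref{eq:r1} and
\begin{equation}\label{eq:r2}
\begin{gathered}
\langle\hat g\rangle\le C\langle g\rangle+C_K\cE,\qquad\cN_R(\hat g)\le C\cN_\rho(g)+C_K(\langle g\rangle+\cE),\\
[w]_p\le C_K\big(\|e\|_{L^r}+\cE+\langle g\rangle+\cN_\rho(g)\big).
\end{gathered}
\end{equation}

{\bf Step 4.} The iteration.

Let $m\ge0$ be the least integer with $K^{-mq}\le|F|$. We perform the rounds at the scales $R=K^{-m},K^{-m+1},\dots,1$, starting from $e=\one_F$ and $g=0$. In the first round $\cE^r\le C_KR^q\le C_K|F|$. In the later rounds $e$ is constant on the cells of scale $\rho$, so $\cE^r\le K^{n+2}\|e\|_{L^r}^r$. By the choice of $\ep_1$, \eqref{eq:r1} then reads $\|\hat e\|_{L^r}\le C\|e\|_{L^r}$.

The recursion for $\|e\|_{L^r}$, $\langle g\rangle$, $\cN(g)$ is triangular, and its diagonal coefficients do not depend on $K$. Hence these quantities, and the sum of the $[w]_p$ over all rounds, are bounded by $C_KB^m|F|^{1/r}$, with $B$ independent of $K$. Since $m\le1+\ln(1/|F|)/(q\ln K)$, we can fix $K$ so large that this is at most $C_K|F|^{(1-\eta)/r}$.

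The last output is constant on the cells of scale $1$. So $\hat e+\hat g\le c:=C_K|F|^{(1-\eta)/r}$. The required function is the sum of $ct$ and the functions $w$ of all rounds. The latter have compact support, so $[w]_p$ controls their $W^{2,1}_p$ norms.
\end{proof}

\begin{theorem}\label{th:source}
Let $U$ be a cube and $n+1\le p<q\le n+2$. Suppose that $r>2p/(q-n)$, or that $q=n+2$ and $r=p$. If $0\le\gamma\in L^q(U)$ and $f\in L^r(U)$, then there are $w_m\in W^{2,1}_p(U)$ such that
\[
\cL_\gamma w_m\ge(f-2^m)^+\ \mbox{ in }U,\qquad\|w_m\|_{L^\infty(U)}\to0\quad\mbox{as }m\to\infty .
\]
\end{theorem}

\begin{proof}
In the first case we may decrease $q$ slightly, so we assume that $q<n+2$. Choose $\eta$ with $(1-\eta)r>r_0$. The sets $F_i=\{f>2^i\}$ satisfy $|F_i|\le2^{-ir}\|f\|_{L^r}^r$, and $(f-2^m)^+\le\sum_{i\ge m}2^i\one_{F_i}$. Let $v_i$ be the supersolution for $F_i$ given by Proposition \ref{prop:set}, with $v_i=0$ if $|F_i|=0$. The series $w_m=\sum_{i\ge m}2^iv_i$ converges in $W^{2,1}_p(U)$ for large $m$, and its norm tends to $0$. The inequality follows from superadditivity.

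Now let $q=n+2$ and $r=p$. Starting from $h_0=(f-2^m)^+$, define $v_k$ by solving $\cL_0v_k=h_k$ as in Proposition \ref{prop:solve}, and put $h_{k+1}=\gamma|Dv_k|$. The parabolic Sobolev inequality bounds $Dv_k$ in $L^{p^*}$, where $\frac1{p^*}=\frac1p-\frac1{n+2}$. We split $U$ in time into consecutive pieces $U_1,\dots,U_N$ on which $\|\gamma\|_{L^{n+2}}$ is small. By the last statement of Proposition \ref{prop:solve} we can arrange that
\[
\|h_{k+1}\|_{L^p(U_i)}\le\frac14\sum_{l\le i}\|h_k\|_{L^p(U_l)} .
\]
So the norm $\sum_i2^{-i}\|h_k\|_{L^p(U_i)}$ is at least halved at each step. Then $w_m=\sum_kv_k$ satisfies $\cL_\gamma w_m\ge\sum_k(h_k-h_{k+1})=h_0$ and $\|w_m\|_{W^{2,1}_p(U)}\le C(\gamma,U)\|h_0\|_{L^p}\to0$.
\end{proof}

\section{ABP Maximum Principle}\label{sec:ABP}

\begin{theorem}\label{th:ABP}
Let $n+1\le p<q\le n+2$. Suppose that $r>2p/(q-n)$, or that $q=n+2$ and $r=p$. Let $0\le\gamma\in L^q(Q)$ and $f\in L^r(Q)$. There is $C=C(n,\lambda,\Lambda)$ such that every $L^p$-viscosity subsolution $u\in C(\overline Q)$ of \eqref{eq:1} satisfies
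\[
\max_{\overline Q}u\le\max_{\partial_pQ}u+C\Big({\rm diam}(\Omega)^{\frac n{n+1}}+\|\gamma\|^n_{L^{n+1}(\Gamma^+(u))}\Big)\|f^+\|_{L^{n+1}(\Gamma^+(u))}.
\]
Every $L^p$-viscosity supersolution $u\in C(\overline Q)$ of $u_t+\cP^+(D^2u)+\gamma|Du|=f$ satisfies the same inequality with $-u$ and $f^-$ in place of $u$ and $f^+$.
\end{theorem}

\begin{proof}
It is enough to consider subsolutions, and we may assume that $f\ge0$. In Steps 1--3 we also assume that $f$ is bounded. In these steps we may decrease $q$, so we take $q<n+2$. The constants $C$ in this proof depend only on $n,\lambda,\Lambda$, while $C'$ may also depend on $p,q$.

Let $0\in\Omega$, $d={\rm diam}(\Omega)$, $\max_{\partial_pQ}u=0$ and $M=\max_{\overline Q}u>0$. Fix $0<L\le M/(4d)$ and let
\[
\mathcal D=\{(\xi,k)\in\R^n\times\R:\ |\xi|<L,\ M/2<k<3M/4\}.
\]
For $(\xi,k)\in\mathcal D$ the function $\ell(x)=k+\xi\cdot x$ takes values in $(M/4,M)$ on $\overline\Omega$. So there is a first time $t(\xi,k)$ at which $u$ touches $\ell$ from below. We choose a point of contact $z(\xi,k)$ at that time. The closure $\Gamma_0$ of the set of these points is a compact subset of $\Gamma^+(u)$, at a positive distance from $\partial_pQ$.

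We use the cells of a small scale $\rho$, and put $R=10n\rho$. For a layer with time interval $I$, let $I^*$ be the $4R^2$-neighborhood of $I$ and let
\[
m_I=\rho^{-\alpha}\int_{\R^n\times I^*}\gamma^q,\qquad\mbox{so that}\qquad\sum_Im_I\le C\rho^{-\alpha}\|\gamma\|_{L^q}^q .
\]
The constant $\ep_2\in(0,\ep_0]$ below will be chosen in Step 2 and depends only on $n,\lambda,\Lambda,p,q$.

{\bf Step 1.} Layers with $m_I>\ep_2$.

Let $I=[t_0,t_1)$ and $|\xi|<L$, and consider the cells of this layer which meet $\Omega\times I$. The number of those with $\mu_\rho(z_j)>\ep_0$ is $N\le C'm_I$. We flatten $V=\xi\cdot x/L$ on these $N$ cells by Lemma \ref{lem:flat}, with $\bar\gamma=\gamma\wedge\rho^{-1}$ and $G=-1/\rho$. We add $(2+C_*C_0)(t-t_0)/\rho$ to the result and apply Lemma \ref{lem:glue}, with $a=C_0$ and $g=1/\rho$, to the cells with $0<\mu_\rho(z_j)\le\ep_0$. After multiplying by $L$ we obtain $\varphi\in W^{2,1}_p$ such that in $\Omega\times I$
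\[
\cL_\gamma\varphi\ge L/\rho\ge f,\qquad|\varphi-\xi\cdot x|\le C'L\rho(1+N)\le C'L\rho\,m_I,
\]
provided that $\rho$ is small.

Suppose that $k<k'$ and that $t(\xi,k)$ and $t(\xi,k')$ both lie in $I$. Then $u\le k+\xi\cdot x$ on the parabolic boundary of $\Omega\times(t_0,t(\xi,k'))$. Lemma \ref{lem:comp} gives $k'-k\le C'L\rho\,m_I$. The function $t(\xi,k)$ is lower semicontinuous, so Fubini's theorem applies. We conclude that the pairs $(\xi,k)$ whose contact time lies in one of these layers form a set of measure at most
\begin{equation}\label{eq:badlayers}
C'L^{n+1}\rho\sum_Im_I\le C'L^{n+1}\rho^{1-\alpha}\|\gamma\|_{L^q}^q .
\end{equation}

{\bf Step 2.} Layers with $m_I\le\ep_2$.

Let $P_j$ be a cell of such a layer which meets $\Gamma_0$. We claim that the set of $(\xi,k)$ with $z(\xi,k)\in P_j$ has outer measure at most
\begin{equation}\label{eq:goodcell}
\int_{Q_{2R}(z_j)}\Big(CL^{n+1}\gamma^{n+1}+Cf^{n+1}+C'L^{n+1}R^{1-\alpha}\gamma^q\Big).
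\end{equation}
We rescale about $z_j$ by \eqref{eq:scale}, at scale $R$, and divide $u$ by $L$. We keep the same notation for the rescaled functions. The slopes are now less than $1$, and the cell lies in $\{|x|\le\frac1{20},\ |t|\le\frac1{20}\}$. Also $\|\gamma\|^q_{L^q(Q_2)}\le\ep_2$, and $\sup f\to0$ as $\rho\to0$.

Let $\ell,\ell'$ be two of our affine functions, with slopes $\xi,\xi'$ and contact points $(x,t)$, $(x',t')$ in the cell, where $t'\le t$. Then $\ell'(x')=u(x',t')\le\ell(x')$. Put
\[
A=(\ell-\ell')(x')+\tfrac14|\xi-\xi'|,
\]
and choose a unit vector $e$ with $\xi-\xi'=|\xi-\xi'|e$. At time $-1$ we have $u\le\ell'\le\ell-A$ on the ball of radius $1/4$ centered at $x'+e/2$. Let $Y$ be the affine path with $Y(-1)=x'+e/2$ and $Y(t)=x$, so that $|Y'|\le1$. Consider the barrier
\[
b(y,\tau)=\exp(-B(\tau+1))\,(\psi^+)^3,\qquad\psi=1-16|y-Y(\tau)|^2 .
\]
Where $\psi>0$ we compute
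\[
b_\tau+\cP^+(D^2b)\le\exp(-B(\tau+1))\,\psi\,\big(-B\psi^2+C\psi-384\lambda\big),
\]
which is nonpositive for a suitable $B=B(n,\lambda,\Lambda)$. Hence $v=\ell-(A\wedge1)b$ satisfies $\cL_0v\ge0$ and $\|v\|_{1,0}\le C$. Moreover $u\le v$ on the parabolic boundary of $(-1,1)^n\times(-1,t)$. For small $\rho$ this cylinder lies in the rescaled domain. Corollary \ref{cor:local} and Lemma \ref{lem:comp} give
\[
u(x,t)\le v(x,t)+E,\qquad E=C\|\gamma\|_{L^{n+1}(Q_2)}+C\|f\|_{L^{n+1}(Q_2)}+C'\|\gamma\|_{L^q(Q_2)}^{\frac q{n+1}} .
\]
Since $u(x,t)=\ell(x)$ and $b(x,t)\ge\exp(-2B)$, it follows that $A\wedge1\le\exp(2B)E$. We take $\ep_2$ and $\rho$ so small that the right hand side is less than $1$. Then
\[
|\xi-\xi'|+|\ell(0)-\ell'(0)|\le CE .
\]
So the pairs $(\xi,\ell(0))$ lie in a set of measure $CE^{n+1}$. Returning to the original variables multiplies this measure by $L^{n+1}R$, which gives \eqref{eq:goodcell}.

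{\bf Step 3.} Conclusion for bounded $f$.

We sum \eqref{eq:goodcell} over the cells which meet $\Gamma_0$, add \eqref{eq:badlayers}, and let $\rho\to0$. The terms containing $C'$ disappear because $\alpha<1$. The cubes $Q_{2R}(z_j)$ have bounded overlap and lie in shrinking neighborhoods of the compact set $\Gamma_0$. Since $|\mathcal D|=c(n)L^nM$, we obtain
\[
L^nM\le C_4\Big(L^{n+1}\|\gamma\|^{n+1}_{L^{n+1}(\Gamma^+(u))}+\|f\|^{n+1}_{L^{n+1}(\Gamma^+(u))}\Big),\qquad C_4=C_4(n,\lambda,\Lambda).
\]
The choice $L=M\big/\big(4d+2C_4\|\gamma\|^{n+1}_{L^{n+1}(\Gamma^+(u))}\big)$ gives the required estimate.

{\bf Step 4.} General $f$.

Let $w_m$ be given by Theorem \ref{th:source} in a cube containing $\overline Q$. By superadditivity, $u_m=u-w_m$ is an $L^p$-viscosity subsolution of \eqref{eq:1} with the right hand side $f\wedge2^m$. So Step 3 applies to $u_m$. We have $u_m\to u$ uniformly. A point which belongs to infinitely many of the sets $\Gamma^+(u_m)$ belongs to $\Gamma^+(u)$, because the corresponding slopes are bounded. Hence
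\[
\limsup_{m\to\infty}\int_{\Gamma^+(u_m)}h\le\int_{\Gamma^+(u)}h\qquad\mbox{for }h=\gamma^{n+1}\mbox{ and }h=f^{n+1},
\]
and we can pass to the limit in the estimate for $u_m$.
\end{proof}

\section{Failure of the ABP Maximum Principle}\label{sec:fail}

In this section $n\ge2$, $n+1\le q<n+2$, $n+1\le p<\infty$ and
\[
1\le r<\frac{2p}{q-n}.
\]
As before $\alpha=n+2-q$. Constants may also depend on $r$.

\begin{lemma}\label{lem:network}
There are cylinders $Z_m$ with ${\rm diam}(Z_m)\to0$, bounded nonnegative functions $\gamma_m,f_m$ vanishing outside $Z_m$, and numbers $M_m\to\infty$, with the following properties. First, $\|\gamma_m\|_{L^q}+\|f_m\|_{L^r}\to0$. Second, every $\varphi\in W^{2,1}_p(Z_m)$ with $\cL_{\gamma_m}\varphi\ge f_m$ in $Z_m$ satisfies $\|\varphi\|_{W^{2,1}_p(Z_m)}\ge M_m$.
\end{lemma}

\begin{proof}
By the assumption on $r$ we can fix $\ep\in(0,\alpha)$ and $a$ such that
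\begin{equation}\label{eq:a}
\frac{q+\ep}p<a<\frac{2q-\ep n}{(q-n)r}.
\end{equation}
For a large integer $m$ let $N=2^{mn}$ and $A=m^2$. Define $\sigma_0$ by $N\sigma_0^\alpha=\sigma_0^\ep$, so that $\sigma_0$ is exponentially small in $m$. Put
\[
\tau=\sigma_0^2,\qquad\sigma_i=2^{-i}\sigma_0\quad(0\le i\le m),\qquad\sigma_*=\sigma_0N^{-\frac1{q-n}} .
\]
Since $q-n\le n$, we have $\sigma_*\le\sigma_m$.

{\bf Step 1.} The network.

We divide the cube $[0,2^m\sigma_0]^n$ dyadically into $N$ cubes of side $\sigma_0$. For the center $y$ of one of them, let $y_i$ be the center of its dyadic ancestor of side $2^i\sigma_0$. Thus $y_0=y$, and $y_m$ is the same for all $y$. We define a path $Y_y(t)$ and a width $\sigma(t)$ for $0\le t\le T_m:=(2m+3)\tau$ as follows.
\begin{itemize}
\item On $[i\tau,(i+1)\tau]$, $0\le i<m$, the pair $(Y_y,\sigma)$ moves linearly from $(y_i,\sigma_i)$ to $(y_{i+1},\sigma_{i+1})$.
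\item On $[m\tau,(m+1)\tau]$ it moves linearly from $(y_m,\sigma_m)$ to $(y_m,\sigma_*)$.
\item On $J=[(m+1)\tau,(m+2)\tau]$ it stays at $(y_m,\sigma_*)$.
\item Afterwards it retraces its steps, so that $(Y_y,\sigma)(t)=(Y_y,\sigma)(T_m-t)$.
\end{itemize}
Then $|Y_y'|\le\sqrt n/\sigma$ and $|\sigma'|\le1/\sigma$. Let $W$ be the open $A\sigma_0$-neighborhood of the cube and $Z_m=W\times(0,T_m)$. Since $2^m\sigma_0=\sigma_0^{1-(\alpha-\ep)/n}$, the diameter of $Z_m$ tends to $0$. Also $|Z_m|$ is comparable to $mN\sigma_0^{n+2}=m\sigma_0^{q+\ep}$. Define
\[
\gamma_m(x,t)=\frac{\sqrt n+A+\lambda}{\sigma(t)}\quad\mbox{if }|x-Y_y(t)|<A\sigma(t)\mbox{ for some }y,
\]
\[
f_m(x,t)=\sigma_0^{-a}\quad\mbox{if }|x-y_m|<A\sigma_*,\ t\in J,
\]
and let both functions vanish elsewhere. During the $i$-th stage there are $2^{(m-i)n}$ distinct paths, and $2^{-in}\sigma_i^{n-q}\le\sigma_0^{n-q}$ because $q-n\le n$. Hence
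\[
\int\gamma_m^q\le CA^{q+n}\tau\Big(\sum_{i<m}2^{(m-i)n}\sigma_i^{n-q}+\sigma_*^{n-q}\Big)\le CmA^{q+n}N\sigma_0^\alpha=CmA^{q+n}\sigma_0^\ep\to0 .
\]
Since $\sigma_*^{q-n}=\sigma_0^{2-\ep}$, \eqref{eq:a} gives
\[
\int f_m^r\le CA^n\sigma_0^{-ar}\sigma_*^n\tau=CA^n\sigma_0^{\frac{2q-\ep n}{q-n}-ar}\to0 .
\]

{\bf Step 2.} Supersolutions increase along each path.

Let
\[
\psi(x)=c_A\Big(e^{-\sqrt{1+|x|^2}}-e^{-\sqrt{1+A^2}}\Big)^+,
\]
where $c_A\le C$ is chosen so that $\int\psi=1$. This function is Lipschitz, it vanishes for $|x|\ge A$, and $|D\psi|\le\psi+Ce^{-A}$. The density $\psi_y(x,t)=\sigma^{-n}\psi((x-Y_y)/\sigma)$ satisfies
\[
\partial_t\psi_y+{\rm div}(X\psi_y)=0,\qquad X=Y_y'+\sigma'\,\frac{x-Y_y}\sigma,
\]
and $|X|+\lambda/\sigma\le\gamma_m$ where $\psi_y>0$.

Let $\cL_{\gamma_m}\varphi\ge f_m$ in $Z_m$. Then $\varphi_t\ge\lambda\Delta\varphi+\gamma_m|D\varphi|+f_m$. Integrating by parts, we get for a.e. $t$
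\begin{align*}
\frac d{dt}\int\varphi\psi_y\,dx=\int(\varphi_t+X\cdot D\varphi)\psi_y\,dx
&\ge\int\Big(f_m\psi_y+\big((\gamma_m-|X|)\psi_y-\lambda|D\psi_y|\big)|D\varphi|\Big)dx\\
&\ge\int f_m\psi_y\,dx-Ce^{-A}\sigma_*^{-n-1}\int_W|D\varphi|\,dx .
\end{align*}
We integrate over $(0,T_m)$. Since $\psi_y(\cdot,T_m)=\psi_y(\cdot,0)$, we obtain
\[
\sigma_0^{-a}\tau\le\int_{Z_m}|\varphi_t(x,t)|\,\psi_y(x,0)\,dx\,dt+Ce^{-A}\sigma_*^{-n-1}\int_{Z_m}|D\varphi| .
\]

{\bf Step 3.} Summation over the paths.

The points $y$ are $\sigma_0$-separated and $\psi$ decays exponentially, so $\sum_y\psi_y(\cdot,0)\le C\sigma_0^{-n}$. We sum the last inequality over the $N$ points $y$, divide by $N\tau$ and use H\"older's inequality. The factor $e^{-A}=e^{-m^2}$ is smaller than any power of $\sigma_0$. For large $m$ we therefore get
\[
\sigma_0^{-a}\le Cm\,\sigma_0^{-\frac{q+\ep}p}\|\varphi_t\|_{L^p(Z_m)}+\|D\varphi\|_{L^p(Z_m)} .
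\]
By \eqref{eq:a} we can take $M_m=c\,m^{-1}\sigma_0^{\frac{q+\ep}p-a}\to\infty$, with a small constant $c>0$.
\end{proof}

\begin{theorem}\label{th:fail}
Let $n\ge2$, $n+1\le q<n+2$, $n+1\le p<\infty$ and $1\le r<2p/(q-n)$. For every $\ep>0$ there are nonnegative $\gamma\in L^q(Q)$ and $f\in L^r(Q)$ with $\|\gamma\|_{L^q(Q)}+\|f\|_{L^r(Q)}<\ep$ such that $\cL_\gamma\varphi\ge f$ has no $W^{2,1}_{p,\rm loc}$ solution in any nonempty open subset of $Q$. Consequently, every $u\in C(Q)$ is an $L^p$-viscosity subsolution of \eqref{eq:1}.
\end{theorem}

\begin{proof}
Let $(z_k)_{k\ge1}$ be a dense sequence in $Q$. By Lemma \ref{lem:network} we can choose translates $Z^k,\gamma^k,f^k$ of $Z_m,\gamma_m,f_m$, with $m=m(k)$, such that
\[
z_k\in Z^k\subset Q,\qquad{\rm diam}(Z^k)<1/k,\qquad\|\gamma^k\|_{L^q}+\|f^k\|_{L^r}<2^{-k}\ep,\qquad M_{m(k)}\ge k.
\]
Set $\gamma=\sum\gamma^k$ and $f=\sum f^k$. Suppose that $\varphi\in W^{2,1}_p(U)$ satisfies $\cL_\gamma\varphi\ge f$ in a nonempty open set $U\subset Q$. Infinitely many of the $Z^k$ lie in $U$, and in each of them $\cL_{\gamma^k}\varphi\ge f^k$. So $\|\varphi\|_{W^{2,1}_p(U)}\ge k$ for infinitely many $k$, which is impossible.

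If a test function violated the inequality in Definition \ref{def:visc} at some point, it would satisfy $\cL_\gamma\varphi\ge f$ in a neighborhood of that point. Hence every continuous function is a subsolution.
\end{proof}

We finish with the case in which $p$ and $r$ are the exponents of the classical theorem.

\begin{corollary}\label{cor:end}
Let $n\ge2$ and $q\ge n+1$. Estimate \eqref{eq:ABP} holds for all $0\le\gamma\in L^q(Q)$, all $f\in L^{n+1}(Q)$ and all $L^{n+1}$-viscosity subsolutions $u\in C(\overline Q)$ of \eqref{eq:1} if and only if $q\ge n+2$. If $f\in L^{2n+2}(Q)$, it holds for every $q>n+1$.
\end{corollary}

\begin{proof}
The positive statements follow from Theorem \ref{th:ABP} with $p=n+1$, since $L^q(Q)\subset L^{n+2}(Q)$ for $q\ge n+2$. If $q<n+2$, then $n+1<2(n+1)/(q-n)$, and Theorem \ref{th:fail} applies with $p=r=n+1$. For the resulting equation, all multiples of a nonzero function $0\le u\in C_c(Q)$ are subsolutions, so \eqref{eq:ABP} fails.
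\end{proof}

\begin{thebibliography}{99}

\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CS} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CTW} S. Chen, N. S. Trudinger and X.-J. Wang, Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients, arXiv:2610.23596.

\bibitem{CFKS} M. G. Crandall, K. Fok, M. Kocan and A. \'Swi\k{e}ch, Remarks on nonlinear uniformly parabolic equations, Indiana Univ. Math. J. 47 (1998), 1293--1326.

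\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, $L^p$-theory for fully nonlinear uniformly parabolic equations, Comm. Partial Differential Equations 25 (2000), 1997--2053.

\bibitem{CPP} D. Criens, H. Park and J. Park, Stochastic control representations for extremal solutions of HJB Dirichlet problems with measurable coefficients, arXiv:2611.21092.

\bibitem{Dem} J.-P. Demailly, Complex Analytic and Differential Geometry, online book, 2012.

\bibitem{DL} H. Dong and Z. Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.

\bibitem{KS07} S. Koike and A. \'Swi\k{e}ch, Maximum principle for fully nonlinear equations via the iterated comparison function method, Math. Ann. 339 (2007), 461--484.

\bibitem{KS22} S. Koike and A. \'Swi\k{e}ch, Aleksandrov-Bakelman-Pucci maximum principle for $L^p$-viscosity solutions of equations with unbounded terms, J. Math. Pures Appl. 168 (2022), 192--212.

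\bibitem{KST} S. Koike, A. \'Swi\k{e}ch and S. Tateyama, Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications, Nonlinear Anal. 185 (2019), 264--289.

\bibitem{Kr76} N. V. Krylov, Sequences of convex functions, and estimates of the maximum of the solution of a parabolic equation, Sibirsk. Mat. Zh. 17 (1976), 290--303.

\bibitem{Kr86} N. V. Krylov, On estimates of the maximum of a solution of a parabolic equation and estimates of the distribution of a semimartingale, Mat. Sb. 130 (1986), 207--221.

\bibitem{Kr26} N. V. Krylov, Stochastic It\^o equations and parabolic second-order equations with singular drift, arXiv:2605.03236.

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, Convex-monotone hulls and estimates of the maximum of the solution of a parabolic equation, Zap. Nauchn. Sem. LOMI 147 (1985), 95--109.

\bibitem{Rich} R. Richberg, Stetige streng pseudokonvexe Funktionen, Math. Ann. 175 (1968), 257--286.

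\bibitem{Sw} A. \'Swi\k{e}ch, Aleksandrov-Bakelman-Pucci maximum principle for $L^n$-viscosity solutions of uniformly elliptic equations with unbounded terms: The critical case, arXiv:2610.03918.

\bibitem{Tso} K. Tso, On an Aleksandrov-Bakel'man type maximum principle for second-order parabolic equations, Comm. Partial Differential Equations 10 (1985), 543--553.

\bibitem{Wang} L. Wang, On the regularity theory of fully nonlinear parabolic equations: I, Comm. Pure Appl. Math. 45 (1992), 27--76.

\bibitem{Xia} Q. Xia, Optimal paths related to transport problems, Commun. Contemp. Math. 5 (2003), 251--279.

\end{thebibliography}

\end{document}
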